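\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Zpl}{\mathbb{Z}_{+}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lam}{\lambda}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Cpo}{\mathrm{CPo}(\lambda,Q)}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Compound Poisson Approximation via Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour, Johnson, Kontoyiannis and Madiman proved three bounds on the
distance between the law of a sum of independent nonnegative
integer-valued random variables and a compound Poisson law. Their
proofs rest on two information functionals, a logarithmic Sobolev
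inequality, and an estimate for the solution of the Stein equation.
Short, self-contained proofs of all three bounds are given here. In
each, the sum is thinned, a derivative is taken in the thinning
parameter, and that derivative is controlled by the variance of a sum
of independent terms. The resulting inequalities are stronger than the
original ones. The relative entropy bound is halved. In the general
total variation bound, the Stein factor, which can be exponentially
large, is replaced by factors that never exceed one.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Let $S_n=\sum_{i=1}^nY_i$ be a sum of independent random variables with
values in $\Zpl=\{0,1,2,\ldots\}$. If each summand is rarely nonzero,
the distribution $P$ of $S_n$ is close to a compound Poisson law. The
purpose of this note is to give simpler proofs of the three main
theorems of Barbour, Johnson, Kontoyiannis and Madiman \cite{BJKM},
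which quantify this fact. We begin with the Poisson case, on which their
approach is modeled.

\subsection{Poisson approximation and entropy}

Suppose that $Y_i\sim\Bern(p_i)$, and put
\begin{equation}
\lam:=\sum_{i=1}^np_i,\qquad \tau:=\sum_{i=1}^n\frac{p_i^3}{1-p_i}.
\label{eq:tau}
\end{equation}
Write $D(P\|R)=\sum_kP(k)\log[P(k)/R(k)]$ for relative entropy.
Kontoyiannis, Harremo\"es and Johnson \cite{KHJ} showed that
$D(P\|\Po(\lam))\leq\tau/\lam$. They introduced a scaled Fisher
information, proved it subadditive, and compared it with relative
entropy through a logarithmic Sobolev inequality of Bobkov and Ledoux
\cite{BL}. Yu \cite{Yu} later gave an elementary proof of that
inequality, by showing that relative entropy is convex under thinning.

\subsection{Compound Poisson approximation}

In general, write $Y_i=B_iX_i$, where $B_i\sim\Bern(p_i)$ with $p_i>0$,
where $X_i$ has distribution $Q_i$ on $\NN=\{1,2,\ldots\}$, and where all
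these variables are independent. Keep the notation \eqref{eq:tau}, and
set
\[
Q:=\sum_{i=1}^n\frac{p_i}{\lam}Q_i,\qquad
m(a):=\min\{1,a^{-1/2}\},\quad m(0):=1 .
\]
The approximating law $\Cpo$ is that of a sum of a $\Po(\lam)$ number of
independent variables with distribution $Q$.

Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} below each contain the
theorem with the same number in \cite{BJKM}, under the same hypotheses.
The first is proved there with the bound $\tau/\lam$.

\begin{thm}
\label{thm:1}
If $Q_i=Q$ for all $i$, then
\[
D(P\|\Cpo)\leq\frac{\tau}{2\lam}.
\]
\end{thm}

When the $Q_i$ differ, the bounds are for the total variation distance
$\dtv(P,R)=\frac12\sum_k|P(k)-R(k)|$. The Stein factor $H(\lam,Q)$ that
appears in their original form is recalled in
Definition~\ref{defn:H}.

\begin{thm}
\label{thm:2}
Suppose that each $Q_i$ has a finite mean $q_i$, and let
\[
\Delta:=\sum_{i=1}^n\sum_{j\geq1}(j-1)\,p_i\,|Q_i(j)-Q(j)| .
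\]
Then
\begin{equation}
\dtv(P,\Cpo)\leq m(\lam)\sqrt{\tau}+m(\lam Q(1))\,\Delta .
\label{eq:main}
\end{equation}
In particular, with $q=\sum_ip_iq_i/\lam$ and
$D(\mathbf{Q})=q^{-1}\sum_{i,j}jp_i|Q_i(j)-Q(j)|$,
\begin{equation}
\dtv(P,\Cpo)\leq H(\lam,Q)\,q\,\big\{\sqrt{\tau}+D(\mathbf{Q})\big\}.
\label{eq:orig}
\end{equation}
\end{thm}

\begin{defn}
\label{defn:H}
Call $Q$ {\em monotone} if $jQ(j)$ is non-increasing in $j\geq1$, and
in that case put $\mu:=\lam\{Q(1)-2Q(2)\}\geq0$. The {\em Stein factor}
is
\[
H(\lam,Q):=
\begin{cases}
1,& Q\text{ monotone, }\mu\leq1,\\
\mu^{-1/2}(2-\mu^{-1/2}),& Q\text{ monotone, }\mu>1,\\
e^{\lam}\min\{1,1/(\lam Q(1))\},& Q\text{ not monotone.}
\end{cases}
\]
\end{defn}

\begin{thm}
\label{thm:3}
Suppose that each $Q_i$ has a finite mean and full support on $\NN$, and
let
\[
w_i(y):=\frac{Q_i^{*2}(y)}{2Q_i(y)}-1,\qquad
K_i:=\sum_{y\geq1}Q_i(y)\,y^2\,w_i(y)^2,
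\]
where $Q_i^{*2}=Q_i*Q_i$. Then
\[
\dtv(P,\Cpo)\leq c\,\Big(\sum_{i=1}^np_i^3K_i\Big)^{1/2}
\]
holds with $c=2\sqrt{\lam}$ for every $Q$, and with $c=m(\mu)$ for
monotone $Q$. In particular, it holds with $c=H(\lam,Q)$.
\end{thm}

The Stein factor plays no part in the proofs. The last assertion of each
of Theorems \ref{thm:2} and \ref{thm:3} follows from the preceding one,
because $q\geq1$, $\Delta\leq qD(\mathbf{Q})$, and
\[
\begin{array}{ll}
H(\lam,Q)\geq m(\mu)\geq m(\lam Q(1))\geq m(\lam)
 &\text{if $Q$ is monotone,}\\[3pt]
H(\lam,Q)\geq e^{\lam}\min\{1,1/\lam\}\geq\max\{1,2\sqrt{\lam}\}
 &\text{otherwise.}
\end{array}
\]
For the final inequality, use $e^\lam\geq1+\lam\geq2\sqrt\lam$ when
$\lam\leq1$, and $e^\lam\geq(2e\lam/3)^{3/2}\geq2\lam^{3/2}$ when
$\lam\geq1$.

The central step is an identity for the derivative of a path from $\Cpo$
to $P$, from which Theorem~\ref{thm:2} follows in a few lines. In
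\cite{BJKM}, that theorem needs the size-biased information, a
projection identity, subadditivity, the Stein equation, and a bound on
its solution quoted from \cite{BCL}. The only nontrivial result quoted
in the proofs below is the data-processing inequality for relative
entropy.

Several of the ingredients are borrowed. The reduction of
Theorem~\ref{thm:1} to the Poisson case is that of \cite{BJKM}, and the
variables $\xi_t$ and $\eta$ below are weighted sums of the score
functions of \cite{KHJ,BJKM}. The derivative formula \eqref{eq:yu} is
Yu's \cite[Lemma~3]{Yu}. Thinning a variable and replacing the loss by
an independent Poisson or compound Poisson variable is the device used
to prove maximum entropy results in \cite{Joh,JKM}. Convolution algebras
and Poisson smoothing estimates such as Lemma~\ref{lem:smooth} have long
been used in this subject; see \cite{LeC,DP,Roos03,Roos15}. The sources
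of the argument for Theorem~\ref{thm:3} are given in
Section~\ref{ss:value}.

Section~\ref{sec:entropy} sets up the notation and proves two lemmas and
Theorem~\ref{thm:1}. Section~\ref{sec:tv} proves Theorems \ref{thm:2}
and~\ref{thm:3}, and Section~\ref{sec:comp} compares the results with
earlier ones.

\section{Generating functions, thinning and relative entropy}
\label{sec:entropy}

We identify a summable sequence $A$ on $\Zpl$ with its generating
function $\sum_kA(k)z^k$. Thus $A(k)$ always denotes a coefficient,
products are convolutions, and $1$ and $z$ are the point masses at $0$
and $1$. A prime denotes differentiation in $z$, and a dot
differentiation in $t$. The norm $\|A\|=\sum_k|A(k)|$ is
submultiplicative, and distributions have norm one. In this notation,
$\Cpo=e^{\lam(Q-1)}$.

Two elementary facts will be used. First, if $F_t$, $0\leq t\leq1$, is
continuously differentiable in norm and $F_0,F_1$ are distributions,
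then
\begin{equation}
\dtv(F_1,F_0)\leq\frac12\int_0^1\|\dot F_t\|\,dt .
\label{eq:path}
\end{equation}
Second, for random variables $\xi$ and $W$, with $W$ in $\Zpl$, the
sequence $E[\xi z^W]$ has coefficients $E[\xi\,1_{\{W=k\}}]$, so that
\begin{equation}
\|E[\xi z^W]\|\leq E|\xi|\leq(E\xi^2)^{1/2}.
\label{eq:cs}
\end{equation}

Now keep each summand of $S_n$ with probability $t\in[0,1]$. That is,
let $W_t=\sum_iB_{i,t}X_i$, where the $B_{i,t}\sim\Bern(tp_i)$ are
independent of each other and of the $X_i$. The distribution of $W_t$ is
\[
P_t:=\prod_{i=1}^n\big(1+tp_i(Q_i-1)\big),
\]
with $P_0=1$ and $P_1=P$. Write $P_t^{(i)}$ for this product without its
$i$th factor, and $P^{(i)}$ for $P_1^{(i)}$. Then
\begin{equation}
P_t-P_t^{(i)}=tp_i(Q_i-1)P_t^{(i)} .
\label{eq:loo}
\end{equation}
Theorems \ref{thm:1} and \ref{thm:2} are trivial if some $p_i=1$, since
then $\tau=\infty$. In their proofs, and in the next lemma, we assume
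that all $p_i<1$.

\begin{lem}
\label{lem:var}
There is a random variable $\xi_t$ with $E\xi_t=0$ and
$E\xi_t^2\leq t\tau$ such that
\[
\sum_ip_i\big(P_t^{(i)}-P_t\big)=E[\xi_tz^{W_t}] .
\]
\end{lem}

\begin{proof}
Since $P_t^{(i)}$ is the law of $W_t$ given $B_{i,t}=0$, the identity
holds with
\[
\xi_t=\sum_ip_i\Big(\frac{1-B_{i,t}}{1-tp_i}-1\Big).
\]
The terms are independent and centered, with variances
$tp_i^3/(1-tp_i)$.
\end{proof}

\begin{lem}
\label{lem:smooth}
For every distribution $R$ and every $a\geq0$,
\[
\frac12\int_0^1\big\|(R-1)e^{(1-t)a(R-1)}\big\|\,dt\leq m(a).
\]
\end{lem}

\begin{proof}
The integrand is at most $2$. If $N\sim\Po(b)$ with $b>0$, then
$(R-1)e^{b(R-1)}=E[(N/b-1)R^N]$, which has norm at most
$E|N/b-1|\leq b^{-1/2}$. Take $b=(1-t)a$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The kernel $k\mapsto Q^k$ maps the law of $\sum_iB_i$ to $P$, and maps
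$\Po(\lam)$ to $\Cpo$. A Markov kernel cannot increase relative entropy,
so we may assume that all $X_i=1$. With $M_t:=\sum_ip_iP_t^{(i)}$, we
then have
\[
\dot P_t=(z-1)M_t,\qquad P_t'=tM_t .
\]
Let $\pi_t=\Po(t\lam)$ and $d(t)=D(P_t\|\pi_t)$, a sum over
$0\leq k\leq n$. Each $t^{-k}P_t(k)$ is a polynomial in $t$ that is
positive on $[0,1]$, so $d$ is smooth on $[0,1]$, with $d(0)=0$. For
$t>0$, both $\sum_k\dot P_t(k)$ and
$\sum_kP_t(k)\dot\pi_t(k)/\pi_t(k)=E[W_t/t-\lam]$ vanish. Hence, summing
by parts,
\begin{equation}
\dot d(t)=\sum_{k=0}^n\dot P_t(k)\log\frac{P_t(k)}{\pi_t(k)}
=\sum_{k=0}^{n-1}M_t(k)\log\frac{M_t(k)}{\lam P_t(k)} .
\label{eq:yu}
\end{equation}
By Lemma~\ref{lem:var}, $M_t(k)=P_t(k)(\lam+r(k))$, where
$r(k)=E[\xi_t\mid W_t=k]$. Since $\log(1+x)\leq x$ and $M_t(n)=0$,
\[
\dot d(t)\leq\frac{E[(\lam+r(W_t))\,r(W_t)]}{\lam}
=\frac{E[r(W_t)^2]}{\lam}\leq\frac{E\xi_t^2}{\lam}\leq\frac{t\tau}{\lam}.
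\]
Integrating over $[0,1]$ completes the proof.
\end{proof}

\section{Interpolation bounds for total variation}
\label{sec:tv}

Both total variation bounds come from \eqref{eq:path}. The path is a
thinned version of $S_n$, plus an independent compound Poisson variable
that makes up for what was removed.

\subsection{Thinning the summands}
\label{ss:summands}

Let $\Pi_t:=e^{(1-t)\lam(Q-1)}$ and $F_t:=\Pi_tP_t$, so that $F_0=\Cpo$
and $F_1=P$. Since $\lam(Q-1)=\sum_ip_i(Q_i-1)$, the product rule gives
\begin{equation}
\dot F_t=\Pi_t\sum_ip_i(Q_i-1)\big(P_t^{(i)}-P_t\big).
\label{eq:key}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In \eqref{eq:key}, write $Q_i-1=(Q-1)+(Q_i-Q)$. By Lemma~\ref{lem:var}
and the relation $\sum_ip_i(Q_i-Q)=0$,
\begin{equation}
\dot F_t=(Q-1)\Pi_t\,E[\xi_tz^{W_t}]+\Pi_t\sum_ip_i(Q_i-Q)P_t^{(i)} .
\label{eq:split}
\end{equation}
By \eqref{eq:cs}, the first term has norm at most
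$\sqrt\tau\,\|(Q-1)\Pi_t\|$. In the second, the coefficients of $Q_i-Q$
sum to zero, so
\[
Q_i-Q=(z-1)\sum_{j\geq2}\big(Q_i(j)-Q(j)\big)(z+\cdots+z^{j-1}).
\]
Moreover, $\Pi_t$ is the product of the Poisson law
$e^{(1-t)\lam Q(1)(z-1)}$ and another distribution. Therefore
\[
\|\dot F_t\|\leq\sqrt\tau\,\big\|(Q-1)e^{(1-t)\lam(Q-1)}\big\|
+\Delta\,\big\|(z-1)e^{(1-t)\lam Q(1)(z-1)}\big\| .
\]
Now \eqref{eq:path} and Lemma~\ref{lem:smooth} give \eqref{eq:main}.
\end{proof}

\subsection{Thinning the value of the sum}
\label{ss:value}

For monotone $Q$, the proof of Theorem~\ref{thm:3} uses R\'enyi's
thinning, which keeps each unit of $S_n$ with probability $t$:
\[
T_tA:=\sum_kA(k)(1-t+tz)^k .
\]
The map $T_t$ is linear and multiplicative, and $\|T_tA\|\leq\|A\|$. If
$\|A'\|<\infty$, termwise differentiation shows that $T_tA$ is
continuously differentiable in $t$, with derivative $(z-1)T_tA'$.

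The path below is the generating function form of the
immigration--death argument behind the Stein factor of \cite{BCL}; see
also the integral formula of Barbour and Utev \cite{BU}, as presented in
\cite{Daly}. For this theorem, then, the simplification lies in working
with the path directly, with no Stein equation or Markov process. The
next lemma is a quantitative form of the discrete self-decomposability
of Steutel and van Harn \cite{SvH}.

\begin{lem}
\label{lem:sd}
If $Q$ is monotone and $0<t\leq1$, then $e^{\lam(Q-T_tQ)}$ is the
product of $e^{(1-t)\mu(z-1)}$ and a distribution.
\end{lem}

\begin{proof}
For $k\geq1$,
\[
k\,(T_tQ)(k)=\sum_{j\geq k}jQ(j)\binom{j-1}{k-1}t^k(1-t)^{j-k}
\]
is a negative binomial average of the numbers $jQ(j)$, $j\geq k$. Hence
$(T_tQ)(k)\leq Q(k)$, and $(T_tQ)(1)\leq tQ(1)+(1-t)\,2Q(2)$. It follows
that
\[
V:=\lam(Q-T_tQ)-(1-t)\mu(z-1)
\]
has $V(k)\geq0$ for all $k\geq1$. Its coefficients sum to zero, so $e^V$
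is a compound Poisson law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We may assume that all $K_i$ are finite. By \eqref{eq:loo}, the
derivative \eqref{eq:key} has norm at most $4t\sum_ip_i^2$, so
\eqref{eq:path} gives Le Cam's bound $\dtv(P,\Cpo)\leq\sum_ip_i^2$. Also,
$K_i\geq(Ew_i(X_i))^2=1/4$. By the Cauchy--Schwarz inequality,
$(\sum_ip_i^2)^2\leq\lam\sum_ip_i^3\leq4\lam\sum_ip_i^3K_i$, which proves
the claim with $c=2\sqrt\lam$.

Now let $Q$ be monotone. The path $G_t:=e^{\lam(Q-T_tQ)}\,T_tP$ runs from
$G_0=\Cpo$ to $G_1=P$, and
\[
\dot G_t=(z-1)\,e^{\lam(Q-T_tQ)}\,T_t(P'-\lam Q'P).
\]
So \eqref{eq:path} and Lemmas \ref{lem:sd} and \ref{lem:smooth} give
\begin{equation}
\dtv(P,\Cpo)\leq m(\mu)\,\|\lam Q'P-P'\| .
\label{eq:resid}
\end{equation}
To bound this norm, set $w_i(0)=0$ and $\eta:=\sum_ip_iY_iw_i(Y_i)$. By
the definition of $w_i$,
\[
E[Y_iw_i(Y_i)z^{Y_i}]=p_iz\big(\tfrac12Q_i^2-Q_i\big)'=p_izQ_i'(Q_i-1).
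\]
Summing the coefficients shows that the terms of $\eta$ are centered.
They are independent, so $E\eta^2=\sum_ip_i^3K_i$. Multiplying the last
display by $p_iP^{(i)}$, summing over $i$ and using \eqref{eq:loo}, we
get
\[
E[\eta z^{S_n}]=z\sum_ip_iQ_i'\big(P-P^{(i)}\big)=z(\lam Q'P-P').
\]
By \eqref{eq:cs}, the norm in \eqref{eq:resid} is at most
$(\sum_ip_i^3K_i)^{1/2}$, as required.
\end{proof}

\section{Comparison with existing bounds}
\label{sec:comp}

\paragraph{Relative entropy.}
The shortest earlier route to the bound $\tau/\lam$ known to us combines
\cite{KHJ} with \cite{Yu}. It passes from \eqref{eq:yu} to convexity of
$d$, then to a logarithmic Sobolev inequality, and then applies
subadditivity at $t=1$. Bounding \eqref{eq:yu} at every $t$ removes the
two middle steps and gains the factor $1/2$. For equal $p_i$, the bound
with this factor was already known; see \cite{HR,HJK}. The factor cannot
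be lowered: for $n=1$ and $X_1=1$, the relative entropy is
$p_1+(1-p_1)\log(1-p_1)\sim p_1^2/2$ as $p_1\to0$.

\paragraph{Total variation.}
The proof of \eqref{eq:main} uses only the Poisson component of $\Pi_t$
and the smoothing of $Q-1$ by $\Pi_t$ itself, so it has no need of
monotonicity. If $Q$ is fixed and not monotone, with $Q(1)>0$, the factor
$H(\lam,Q)$ in \eqref{eq:orig} grows like $e^\lam/\lam$. Both factors in
\eqref{eq:main} decay like $\lam^{-1/2}$.

It is observed in \cite[Section~6.1]{BJKM} that \eqref{eq:orig} need not
tend to zero when $p_i=\lam/n$ and the $Q_i$ differ. The proof above
also repairs this. In the last sum of \eqref{eq:split}, one may retain
$P_t^{(i)}-P_t$ in place of $P_t^{(i)}$. Its norm is at most $2p_i$ by
\eqref{eq:loo}, so \eqref{eq:main} also holds with $\Delta$ replaced by
\[
2\sum_{i=1}^n\sum_{j\geq1}(j-1)\,p_i^2\,|Q_i(j)-Q(j)| .
\]
For fixed $\lam$, $p_i=\lam/n$ and bounded means $q_i$, the resulting
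bound is $O(1/n)$.

We do not claim that these inequalities are the sharpest available. The
bounds of Roos \cite{Roos03,Roos15}, obtained by Kerstan's method, have
a different form and longer proofs, and are often more accurate.

\end{document}
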